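\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{amsfonts}
\usepackage{a4wide}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\begin{center}
{\large\bf THE EXACT ZERO-RATE ERROR EXPONENT \\
OF A GAUSSIAN CHANNEL WITH NOISY FEEDBACK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\begin{quotation} \normalsize
A nonexponential number of messages is sent over a discrete time
Gaussian channel with unit noise variance, and the energy of every
transmitted block of length $n$ is at most $nA$. The transmitter sees
the channel outputs through a passive feedback link with Gaussian
noise of variance $\sigma^{2}$. We find the best decoding error
exponent for every $\sigma$. For a growing number of messages it
equals $A(1+\sigma^{2})/[2(1+2\sigma^{2})]$. The relative gain over
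the channel without feedback is therefore exactly $1/(1+2\sigma^{2})$.
For small feedback noise it is close to 100\%, where 33.3\% had been
proved earlier. The exact exponent is also found for every fixed
number of messages.
\end{quotation}}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main results}
\end{center}

This paper replaces the lower bound of Burnashev and Yamamoto
\cite{BY14} by an exact formula. The model is the same as theirs. The
forward channel and the feedback channel are
\begin{equation}\label{chan}
y_{t} = x_{t} + \xi_{t}, \qquad z_{t} = y_{t} + \sigma\eta_{t},
\qquad t = 1,\ldots,n,
\end{equation}
where all $\xi_{t},\eta_{t}$ are independent ${\cal N}(0,1)$ random
variables and $0 < \sigma < \infty$ is fixed. The feedback is passive:
the receiver does no coding. To send one of $M$ equiprobable messages
$\theta_{1},\ldots,\theta_{M}$, say $\theta_{i}$, the transmitter uses
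the inputs $x_{t} = f_{t}(i,z_{1},\ldots,z_{t-1})$, where the $f_{t}$
are Borel functions. For every message and every feedback sequence we
require
\begin{equation}\label{constr}
\sum_{t=1}^{n}x_{t}^{2} \leq nA.
\end{equation}
(Requiring \eqref{constr} only with probability one gives the same
problem, since the transmitter can fall silent before violating it.)
The receiver decides on the basis of $\bs y = (y_{1},\ldots,y_{n})$.

Let $\Pe = \max_{i}P(e|\theta_{i})$ be the error probability of a
code, and let $\Pe(M,A,\sigma,n)$ be its infimum over all encoders
and decoders. We study the exponents
$$
\begin{gathered}
F(A,\sigma) = \limsup_{\substack{n \to \infty,\ M \to \infty \\
\ln M = o(n)}}\frac{1}{n}\ln\frac{1}{\Pe(M,A,\sigma,n)}, \\
F(M,A,\sigma) = \limsup_{n \to \infty}\frac{1}{n}
\ln\frac{1}{\Pe(M,A,\sigma,n)} \qquad (M \mbox{ fixed}).
\end{gathered}
$$
The corresponding exponents without feedback are denoted by $E(A)$
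and $E(M,A)$.

The two extreme cases are classical. By results of Shannon \cite{Sh}
for the channel without feedback and of Pinsker \cite{Pin} for
noiseless feedback,
\begin{equation}\label{classic}
E(M,A) = \frac{AM}{4(M-1)}, \qquad E(A) = \frac{A}{4}, \qquad
F(M,A,0) = F(A,0) = \frac{A}{2}.
\end{equation}
In particular, feedback does not improve the exponent for two messages
(see also \cite{SWWZ}). With noisy feedback the difficulty is that
neither terminal knows exactly what the other has seen.

Burnashev and Yamamoto showed how to overcome that difficulty, first
for the binary symmetric channel \cite{BY08} and then for the channel
\eqref{chan} in \cite{BY12,BY14}. In their method the transmitter
changes the code once, at a fixed ``switching moment'', so as to
separate the few messages that look most probable to it. In
\cite{BY12} they obtained a gain over $E(A)$ for every $\sigma$. That
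gain is 23.6\% as $\sigma \to 0$, and its relative size is
$1/(56\sigma^{2}) + O(\sigma^{-4})$ as $\sigma \to \infty$. In
\cite{BY14} they proved that the exponent $F_{1}(A,\sigma)$ of an
improved method with one switching moment satisfies
\begin{equation}\label{BYbound}
F(A,\sigma) \geq F_{1}(A,\sigma) \geq \frac{A(1-\sigma^{2})}{3},
\end{equation}
which is a gain of 33.3\% for small $\sigma$. They also announced
\cite[Remark 2]{BY14} that a growing number of switching moments gives
the exponent $A(1+o(\sigma))/2$ as $\sigma \to 0$. We do not know of a
published proof of that statement.

For fixed $M \geq 3$, Xiang and Kim \cite{XK} obtained a gain for
$\sigma^{2} < 1/4$ by a two-stage method. By adapting Pinsker's linear
method they also proved a slightly stronger form of the bound
\begin{equation}\label{XKbound}
F(M,A,\sigma) \geq
\frac{A}{2\left(\sigma M + \sqrt{1+\sigma^{2}}\right)^{2}}.
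\end{equation}
This bound tends to $A/2$ as $\sigma \to 0$, but it vanishes as
$M \to \infty$. They asked which method is optimal. Palacio-Baus and
Devroye \cite{PD} review these results and describe the exact exponent
as an open problem. To our knowledge, no upper bound better than
Pinsker's value $A/2$ was available under the constraint
\eqref{constr}. (A constraint on the expected energy leads to a
different problem, studied in \cite{KLW}.)

Our main results are the following.

\medskip

{T h e o r e m \,1}. {\it For all $A > 0$ and $\sigma > 0$,
\begin{equation}\label{Th1}
F(A,\sigma) = \frac{A(1+\sigma^{2})}{2(1+2\sigma^{2})} =
\frac{A}{4}\left(1 + \frac{1}{1+2\sigma^{2}}\right).
\end{equation}
Moreover, $-n^{-1}\ln \Pe(M_{n},A,\sigma,n)$ converges to this value
for every sequence $M_{n} \to \infty$ with $\ln M_{n} = o(n)$.}

\medskip

{T h e o r e m \,2}. {\it For all $A > 0$, $\sigma > 0$ and every
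fixed $M \geq 2$,
\begin{equation}\label{Th2}
F(M,A,\sigma) = \frac{AM(1+\sigma^{2})}{2[M + 2(M-1)\sigma^{2}]},
\end{equation}
and the upper limit defining $F(M,A,\sigma)$ is a limit.}

\medskip

Both theorems also hold for the average error probability.

The value \eqref{Th1} exceeds $A(1-\sigma^{2})/2$, so in the bound
\eqref{BYbound} for $F(A,\sigma)$ the denominator $3$ can be replaced
by $2$. The gain of 33.3\%, which \eqref{BYbound} gives in the limit
$\sigma \to 0$, is still available at $\sigma = 1$. For large $\sigma$
the relative gain is asymptotically $1/(2\sigma^{2})$. For small
$\sigma$ we get $F(A,\sigma) = A(1 - \sigma^{2} + O(\sigma^{4}))/2$,
which confirms the asymptotics announced in \cite{BY14}. The theorems
also show that for $M \geq 3$ any feedback noise makes the exponent
strictly smaller than $A/2$.

The same proof gives the limit of the reliability function at zero
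rate.

\medskip

{C o r o l l a r y}. {\it For all $A > 0$ and $\sigma > 0$,
$$
\lim_{R \downarrow 0}\,\limsup_{n \to \infty}\frac{1}{n}
\ln\frac{1}{\Pe(\lceil e^{Rn}\rceil,A,\sigma,n)} =
\frac{A(1+\sigma^{2})}{2(1+2\sigma^{2})},
$$
and the same is true with $\liminf$ in place of $\limsup$.}

\medskip

{\it Remark} 1. Our transmitter uses the feedback many times, and we
do not determine the restricted exponent $F_{1}(A,\sigma)$. To
approach \eqref{Th1} within a given accuracy, it suffices to use a
finite number of switching moments that does not depend on $n$ or $M$
(see \eqref{liminf}).

\medskip

Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ are the Euclidean inner
product and norm, and
\begin{equation}\label{deflam}
\gamma = \frac{1}{1+\sigma^{2}}, \qquad
\lambda(\rho) = \gamma + \frac{2(1-\gamma)}{1+\rho}, \quad \rho > -1.
\end{equation}
In this notation the formulas \eqref{Th1} and \eqref{Th2} read
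\begin{equation}\label{short}
F(A,\sigma) = \frac{A}{2\lambda(0)}, \qquad
F(M,A,\sigma) = \frac{A}{2\lambda(1/(M-1))}.
\end{equation}
Thus each exponent is the harmonic mean of its two extreme values in
\eqref{classic}, with weight $\gamma$ for noiseless feedback and
weight $1-\gamma$ for no feedback.

The transmission method is described in \S\,2, and its error
probability is bounded in \S\,3. In \S\,4 we bound from below the
error probability of an arbitrary method and complete the proofs.

\begin{center}
{\large\bf \S\,2. Transmission/decoding method}
\end{center}

After sending a block $\bs x$, the transmitter learns
$\bs z - \bs x = \bs\xi + \sigma\bs\eta$. Its best estimate of the
forward noise $\bs\xi$ is $\gamma(\bs\xi + \sigma\bs\eta)$. Since
$1 - \gamma = \gamma\sigma^{2}$, the error of that estimate equals
$\gamma\sigma(\sigma\bs\xi - \bs\eta)$. This gives the identity
\begin{equation}\label{split}
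\|\bs\xi\|^{2} + \|\bs\eta\|^{2} =
\gamma\|\bs\xi + \sigma\bs\eta\|^{2} +
\frac{\|\bs\xi - \gamma(\bs\xi + \sigma\bs\eta)\|^{2}}{1-\gamma},
\end{equation}
which is used in both halves of the proof.

The method works as follows. Each message has its own direction, along
which the transmitter sends repeatedly. At the same time it subtracts,
with a delay of one block, the part of the estimated noise that is
orthogonal to this direction. These corrections are clipped, and the
energy they consume in one phase is deducted from the signal of the
next phase. The transmitter never tries to guess which messages the
receiver considers probable.

Cancelling the noise of the previous step is the idea of Pinsker's
method \cite{Pin}, a relative of the Schalkwijk--Kailath method
\cite{SK}. Linear methods of this kind for noisy feedback are studied
in \cite{XK,KLW,CL}. From \cite{Pin,XK} we also take the device of
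using only $o(n)$ channel symbols and bounding the noise energy by a
$\chi^{2}$ tail. To these ideas we add the restriction to orthogonal
directions, the clipping, and the delayed payment of energy.

\medskip

{\bf Directions}. We use unit vectors
$\bs e_{1},\ldots,\bs e_{M} \in \RR^{d}$ and parameters
$\rho,\varepsilon$ of one of two kinds.

{\sl Case O} (almost orthogonal vectors, for Theorem 1). Here
$$
\rho = 0, \qquad 0 < \varepsilon \leq 1/2, \qquad
d = \lceil 4\varepsilon^{-2}\ln M\rceil, \qquad
|(\bs e_{i},\bs e_{j})| \leq \varepsilon, \quad i \neq j.
$$
Such vectors exist. Indeed, choose all coordinates independently and
equiprobably from $\{\pm d^{-1/2}\}$. By Hoeffding's inequality a
given pair violates the condition with probability at most
$2e^{-d\varepsilon^{2}/2} \leq 2M^{-2}$, and there are fewer than
$M^{2}/2$ pairs.

{\sl Case S} (regular simplex, for Theorem 2). Here $M \geq 3$ and
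$$
\rho = \frac{1}{M-1} \leq \frac{1}{2}, \qquad \varepsilon = 0, \qquad
d = M-1, \qquad (\bs e_{i},\bs e_{j}) = -\rho, \quad i \neq j.
$$

Fix integers $K,L \geq 2$ such that $N = KLd \leq n$. The first $N$
time instants are divided into $L$ phases, and each phase into $K$
blocks of length $d$. Nothing is sent after time $N$. We write
$\bs x_{lk},\bs y_{lk},\bs z_{lk},\bs\xi_{lk},\bs\eta_{lk}\in\RR^{d}$
for the signals and noises in block $k$ of phase $l$. Put
\begin{equation}\label{defBC}
B = \sqrt{\frac{nA}{K(L+1)}}, \qquad C = \sqrt{1-\rho^{2}}.
\end{equation}

\medskip

{\bf Transmission}. Let the message be $\theta_{i}$. Set
$\alpha_{1} = 1$, and set $\bs c_{l0} = \bs 0$ for all $l$. In block
$k$ of phase $l$ the transmitter sends
\begin{equation}\label{send}
\bs x_{lk} = B\left(\alpha_{l}\bs e_{i} - \bs c_{l,k-1}\right),
\qquad k = 1,\ldots,K.
\end{equation}
Having received $\bs z_{lk}$, it decomposes its normalized noise
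estimate as
\begin{equation}\label{est}
\frac{\gamma}{B}(\bs z_{lk} - \bs x_{lk}) =
\tau_{lk}\bs e_{i} + \bs u_{lk}, \qquad
\tau_{lk} \in \RR, \quad \bs u_{lk} \perp \bs e_{i}.
\end{equation}
For $k \leq K-1$ it then forms the correction
\begin{equation}\label{clip}
\bs c_{lk} = \begin{cases}
\bs u_{lk}, & \|\bs u_{lk}\| \leq C, \\
C\bs u_{lk}/\|\bs u_{lk}\|, & \|\bs u_{lk}\| > C.
\end{cases}
\end{equation}
At the end of phase $l$ it sets
\begin{equation}\label{pay}
D_{l} = \frac{1}{K}\sum_{k=1}^{K-1}\|\bs c_{lk}\|^{2}, \qquad
\alpha_{l+1} = \sqrt{1 - D_{l}}.
\end{equation}
Since $0 \leq D_{l} \leq C^{2} = 1 - \rho^{2}$, we always have
\begin{equation}\label{range}
\rho \leq \alpha_{l} \leq 1, \qquad
\sum_{l=1}^{L}D_{l} = \sum_{l=1}^{L}(1-\alpha_{l}^{2}) + D_{L}.
\end{equation}
The corrections are orthogonal to $\bs e_{i}$. Hence, for every
realization of the noises,
$$
\sum_{l,k}\|\bs x_{lk}\|^{2} =
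KB^{2}\sum_{l=1}^{L}(\alpha_{l}^{2} + D_{l}) = KB^{2}(L + D_{L})
\leq nA,
$$
and the constraint \eqref{constr} is satisfied.

\medskip

{\bf Decoding}. The receiver keeps only the normalized phase averages
$$
\bs Y_{l} = \frac{1}{KB}\sum_{k=1}^{K}\bs y_{lk}, \qquad
\bs Y = (\bs Y_{1},\ldots,\bs Y_{L}).
$$
For a given message, $\bs Y$ is a continuous function of the noise
vector $\{\bs\xi_{lk},\bs\eta_{lk}\} \in \RR^{2N}$. Define the energy
$W$ of that vector and a threshold $T$ by
\begin{equation}\label{defWT}
W = \sum_{l,k}\left(\|\bs\xi_{lk}\|^{2} + \|\bs\eta_{lk}\|^{2}\right),
\qquad
T = \frac{nAL}{L+1}\left(\frac{1}{\lambda(\rho)} - \varepsilon -
\frac{1}{\gamma K}\right).
\end{equation}
Let ${\cal Y}_{i}$ be the set of all values of $\bs Y$ that can be
produced by the message $\theta_{i}$ and a noise vector with $W < T$.
It is a countable union of compact sets, hence a Borel set. We show in
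\S\,3 that the sets ${\cal Y}_{i}$ are disjoint. The receiver decides
in favor of $\theta_{i}$ if $\bs Y \in {\cal Y}_{i}$. If $\bs Y$ lies
in none of these sets, it decides in favor of $\theta_{1}$.

\begin{center}
{\large\bf \S\,3. Decoding regions and error probability $\Pe$}
\end{center}

The two lemmas of this section are deterministic. The first bounds the
noise energy from below by a sum of costs, one for each phase. The
second shows that two different messages can produce the same phase
average only at a large combined cost.

For real $\alpha,\tau$ and $\bs r,\bs w \in \RR^{d}$ define the cost
\begin{equation}\label{defG}
G(\alpha,\tau,\bs r,\bs w) =
\frac{1 - \alpha^{2} + \tau^{2} + 2C\|\bs r\|}{\gamma} +
\frac{\|\bs w\|^{2}}{1-\gamma}.
\end{equation}
The term $(1-\alpha^{2})/\gamma$ reflects the fact that the signal is
weakened only after some noise has had to be cancelled.

\medskip

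L e m m a \,1. {\it Let $\theta_{i}$ be sent. For every noise vector
there are $\tau_{l} \in \RR$ and $\bs r_{l},\bs w_{l} \in \RR^{d}$,
with $\bs r_{l} \perp \bs e_{i}$, such that
\begin{equation}\label{repr}
\bs Y_{l} = (\alpha_{l} + \tau_{l})\bs e_{i} + \bs r_{l} + \bs w_{l},
\qquad l = 1,\ldots,L,
\end{equation}
and}
\begin{equation}\label{Wlow}
\frac{W}{KB^{2}} \geq
\sum_{l=1}^{L}G(\alpha_{l},\tau_{l},\bs r_{l},\bs w_{l}) -
\frac{L}{\gamma K}.
\end{equation}

P r o o f. Let
$\bs w_{lk} = [\bs\xi_{lk} - \gamma(\bs\xi_{lk} +
\sigma\bs\eta_{lk})]/B$. By \eqref{send} and \eqref{est},
$$
\bs y_{lk}/B = (\alpha_{l} + \tau_{lk})\bs e_{i} + \bs u_{lk} -
\bs c_{l,k-1} + \bs w_{lk}.
$$
Averaging over $k$ gives \eqref{repr} with
$$
\tau_{l} = \frac{1}{K}\sum_{k=1}^{K}\tau_{lk}, \qquad
\bs w_{l} = \frac{1}{K}\sum_{k=1}^{K}\bs w_{lk}, \qquad
\bs r_{l} = \frac{1}{K}\left[\sum_{k=1}^{K-1}(\bs u_{lk} -
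\bs c_{lk}) + \bs u_{lK}\right],
$$
and $\bs r_{l} \perp \bs e_{i}$. By \eqref{split},
\begin{equation}\label{Wsum}
\frac{W}{B^{2}} = \sum_{l,k}\left[
\frac{\tau_{lk}^{2} + \|\bs u_{lk}\|^{2}}{\gamma} +
\frac{\|\bs w_{lk}\|^{2}}{1-\gamma}\right].
\end{equation}
For $k \leq K-1$ we have
$$
\|\bs u_{lk}\|^{2} \geq \|\bs c_{lk}\|^{2} +
2C\|\bs u_{lk} - \bs c_{lk}\|.
$$
This is an equality if $\|\bs u_{lk}\| \leq C$, and otherwise it is
the inequality $(\|\bs u_{lk}\| - C)^{2} \geq 0$. For the last block,
$\|\bs u_{lK}\|^{2} \geq 2C\|\bs u_{lK}\| - 1$ because $C \leq 1$.
Adding these bounds and using the triangle inequality, we get
$$
\frac{1}{K}\sum_{k=1}^{K}\|\bs u_{lk}\|^{2} \geq
D_{l} + 2C\|\bs r_{l}\| - \frac{1}{K}.
$$
By convexity, $K^{-1}\sum_{k}\tau_{lk}^{2} \geq \tau_{l}^{2}$ and
$K^{-1}\sum_{k}\|\bs w_{lk}\|^{2} \geq \|\bs w_{l}\|^{2}$. Substitute
these three estimates into \eqref{Wsum}. Since
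$\sum_{l}D_{l} \geq \sum_{l}(1-\alpha_{l}^{2})$ by \eqref{range}, we
obtain \eqref{Wlow}. \qquad $\Box$

\medskip

L e m m a \,2. {\it Let $i \neq j$, $\alpha,\alpha' \in [\rho,1]$,
$\bs r \perp \bs e_{i}$, $\bs r' \perp \bs e_{j}$, and suppose that
\begin{equation}\label{collide}
(\alpha + \tau)\bs e_{i} + \bs r + \bs w =
(\alpha' + \tau')\bs e_{j} + \bs r' + \bs w'.
\end{equation}
Then, in both cases O and S,}
\begin{equation}\label{pair}
G(\alpha,\tau,\bs r,\bs w) + G(\alpha',\tau',\bs r',\bs w') \geq
\frac{2}{\lambda(\rho)} - 2\varepsilon.
\end{equation}

P r o o f. Denote the two costs by $G$ and $G'$, and put
$\kappa = (\bs e_{i},\bs e_{j})$. In both cases
$1 - \kappa^{2} \leq C^{2}$. Take any vector of the form
\begin{equation}\label{defh}
\bs h = a\bs e_{i} - a'\bs e_{j}, \qquad |a|,|a'| \leq 1/\gamma,
\end{equation}
and put $p = (\bs h,\bs e_{i})$, $p' = -(\bs h,\bs e_{j})$. The inner
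product of \eqref{collide} with $2\bs h$ gives
\begin{equation}\label{zero}
0 = 2(\alpha + \tau)p + 2(\alpha' + \tau')p' +
2(\bs h,\bs r - \bs r') + 2(\bs h,\bs w - \bs w').
\end{equation}
Since $\bs r \perp \bs e_{i}$,
$$
|(\bs h,\bs r)| = |a'|\,|(\bs e_{j} - \kappa\bs e_{i},\bs r)| \leq
\frac{\sqrt{1-\kappa^{2}}}{\gamma}\,\|\bs r\| \leq
\frac{C\|\bs r\|}{\gamma}.
$$
Completing squares, we also have
$$
\frac{\tau^{2}}{\gamma} + 2\tau p \geq -\gamma p^{2}, \qquad
\frac{\|\bs w\|^{2}}{1-\gamma} \pm 2(\bs h,\bs w) \geq
-(1-\gamma)\|\bs h\|^{2}.
$$
The same three estimates hold for the primed quantities. Adding the
right-hand side of \eqref{zero} to $G + G'$ and applying them, we get
$G + G' \geq \Psi$, where
\begin{equation}\label{Psi}
\Psi = \frac{2 - \alpha^{2} - \alpha'^{2}}{\gamma} + 2\alpha p +
2\alpha'p' - \gamma(p^{2} + p'^{2}) - 2(1-\gamma)\|\bs h\|^{2}.
\end{equation}
It remains to choose $\bs h$.

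\smallskip

{\bf 1. Case O}. Write $\lambda = \lambda(0) = 2 - \gamma$, so that
$\gamma < 1 < \lambda$. Take $a = \alpha/\lambda$ and
$a' = \alpha'/\lambda$, which satisfy \eqref{defh}. Then
$p = (\alpha - \kappa\alpha')/\lambda$ and
$p' = (\alpha' - \kappa\alpha)/\lambda$. With
$S = \alpha^{2} + \alpha'^{2} \leq 2$ we have
$$
\begin{gathered}
\alpha p + \alpha'p' = \frac{S - 2\kappa\alpha\alpha'}{\lambda},
\qquad
\|\bs h\|^{2} = \frac{S - 2\kappa\alpha\alpha'}{\lambda^{2}}, \\
p^{2} + p'^{2} =
\frac{(1+\kappa^{2})S - 4\kappa\alpha\alpha'}{\lambda^{2}}.
\end{gathered}
$$
Therefore
$$
\Psi = \frac{2-S}{\gamma} + \frac{S}{\lambda} -
\frac{4(\lambda - 1)}{\lambda^{2}}\,\kappa\alpha\alpha' -
\frac{\gamma\kappa^{2}S}{\lambda^{2}}.
$$
The sum of the first two terms is at least $2/\lambda$. Since
$0 \leq 4(\lambda-1) \leq \lambda^{2}$ and
$|\kappa| \leq \varepsilon \leq 1/2$, we get
$\Psi \geq 2/\lambda - \varepsilon - 2\varepsilon^{2} \geq
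2/\lambda - 2\varepsilon$.

\smallskip

{\bf 2. Case S}. Here $\kappa = -\rho$. By symmetry we may assume that
$\alpha \geq \alpha'$. Put $\alpha_{\pm} = (\alpha \pm \alpha')/2$ and
$\lambda_{\pm} = \lambda(\pm\rho)$, so that
$\alpha_{+} \geq \alpha_{-} \geq 0$ and
$\lambda_{-} > \lambda_{+} > \gamma$. Take
$$
\bs h = \frac{\alpha_{+}}{(1+\rho)\lambda_{+}}(\bs e_{i} - \bs e_{j})
+ \frac{\alpha_{-}}{(1-\rho)\lambda_{-}}(\bs e_{i} + \bs e_{j}).
$$
Condition \eqref{defh} holds, because $\alpha \leq 1$ and
$\alpha' \geq \rho$ imply
$$
\gamma\max\{|a|,|a'|\} \leq
\frac{\alpha_{+}}{1+\rho} + \frac{\alpha_{-}}{1-\rho} =
\frac{\alpha - \rho\alpha'}{1-\rho^{2}} \leq 1.
$$
(This step is the reason for the choice of $C$ in \eqref{defBC}.) The
vectors $\bs e_{i} - \bs e_{j}$ and $\bs e_{i} + \bs e_{j}$ are
orthogonal, with squared norms $2(1+\rho)$ and $2(1-\rho)$. Hence
$$
p = \frac{\alpha_{+}}{\lambda_{+}} + \frac{\alpha_{-}}{\lambda_{-}},
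\qquad
p' = \frac{\alpha_{+}}{\lambda_{+}} - \frac{\alpha_{-}}{\lambda_{-}},
\qquad
\|\bs h\|^{2} = \frac{2\alpha_{+}^{2}}{(1+\rho)\lambda_{+}^{2}} +
\frac{2\alpha_{-}^{2}}{(1-\rho)\lambda_{-}^{2}}.
$$
Substituting into \eqref{Psi} and using \eqref{deflam}, we find
\begin{equation}\label{PsiS}
\begin{aligned}
\frac{\Psi}{2} &= \frac{1 - \alpha_{+}^{2} - \alpha_{-}^{2}}{\gamma}
+ \frac{\alpha_{+}^{2}}{\lambda_{+}} +
\frac{\alpha_{-}^{2}}{\lambda_{-}} \\
&= \frac{1}{\lambda_{+}} + (1 - \alpha_{+}^{2} - \alpha_{-}^{2})
\left(\frac{1}{\gamma} - \frac{1}{\lambda_{+}}\right) -
\alpha_{-}^{2}\left(\frac{1}{\lambda_{+}} -
\frac{1}{\lambda_{-}}\right).
\end{aligned}
\end{equation}
Since $\alpha_{+} + \alpha_{-} = \alpha \leq 1$, we have
$$
1 - \alpha_{+}^{2} - \alpha_{-}^{2} \geq 2\alpha_{+}\alpha_{-} \geq
2\alpha_{-}^{2}.
$$
Since $\rho \leq 1/2$ and $\lambda_{-} > \gamma$, we also have
$$
\frac{1}{\lambda_{+}} - \frac{1}{\lambda_{-}} =
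\frac{2\rho}{1-\rho}\cdot
\frac{\lambda_{+} - \gamma}{\lambda_{+}\lambda_{-}} \leq
2\left(\frac{1}{\gamma} - \frac{1}{\lambda_{+}}\right).
$$
Thus \eqref{PsiS} gives $\Psi \geq 2/\lambda_{+}$, which proves
\eqref{pair}. \qquad $\Box$

\medskip

P r o p o s i t i o n \,1. {\it The sets
${\cal Y}_{1},\ldots,{\cal Y}_{M}$ are disjoint. For every
$\delta \in (0,1)$, the error probability of the method of \S\,2
satisfies}
\begin{equation}\label{upper}
\Pe \leq \delta^{-N}e^{-(1-\delta)T/2}, \qquad N = KLd.
\end{equation}

P r o o f. Let $i \neq j$. Suppose that $\theta_{i}$, with a noise
vector of energy $W$, and $\theta_{j}$, with a noise vector of energy
$W'$, produce the same $\bs Y$. Apply Lemma 1 to both transmissions.
By \eqref{range} and \eqref{repr}, the hypotheses of Lemma 2 hold in
each of the $L$ phases. Adding the two inequalities \eqref{Wlow}, we
therefore get
$$
W + W' \geq 2KLB^{2}\left(\frac{1}{\lambda(\rho)} - \varepsilon -
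\frac{1}{\gamma K}\right) = 2T.
$$
So $W$ and $W'$ cannot both be less than $T$, which means that
${\cal Y}_{i} \cap {\cal Y}_{j} = \emptyset$.

It follows that, for any message, an error is possible only if
$W \geq T$. The random variable $W$ has the $\chi^{2}$ distribution
with $2N$ degrees of freedom, so
$\EE e^{(1-\delta)W/2} = \delta^{-N}$. Markov's inequality now gives
\eqref{upper}. \qquad $\Box$

\begin{center}
{\large\bf \S\,4. Lower bound for $\Pe$. Proofs of the theorems}
\end{center}

We now consider an arbitrary transmission method. We look at noise
realizations in which the noise visible to the transmitter opposes a
fixed fraction of whatever is being sent. A change of variables puts
these realizations for all $M$ messages on one probability space.
There Plotkin's averaging argument applies, as it does for a code
without feedback. Changes of measure were used for converse bounds
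with noisy feedback, under the expected energy constraint, by Kim,
Lapidoth and Weissman (see \cite{KLW}).

Let $Q(u) = \PP\{\xi \geq u\}$, where $\xi$ is ${\cal N}(0,1)$.

\medskip

P r o p o s i t i o n \,2. {\it Let $M \geq 2$, and put
$$
b = \frac{2(1-\gamma)(M-1)}{M}, \qquad
\lambda = \gamma + b = \lambda\left(\frac{1}{M-1}\right).
$$
For every encoder satisfying \eqref{constr} and every decoder,}
\begin{equation}\label{lower}
\sum_{i=1}^{M}P(e|\theta_{i}) \geq
\exp\left\{-\frac{\gamma nA}{2\lambda^{2}} -
\frac{\sqrt{2M\gamma nA}}{\lambda}\right\}
Q\left(\frac{\sqrt{bnA}}{\lambda}\right).
\end{equation}

P r o o f. Let $g_{v}$ be the density of the distribution
${\cal N}(\bs 0,vI)$ in $\RR^{n}$. Let $\bs f(i,\bs z)$ be the block
sent when the message is $\theta_{i}$ and the feedback sequence is
$\bs z$. Given $\theta_{i}$, the chain rule shows that the pair
$(\bs y,\bs z)$ has density
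$g_{1}(\bs y - \bs x)g_{\sigma^{2}}(\bs z - \bs y)$, where
$\bs x = \bs f(i,\bs z)$. By \eqref{split} and the equality
$(1-\gamma)/\gamma = \sigma^{2}$, this density equals
\begin{equation}\label{dens}
g_{1/\gamma}(\bs z - \bs x)\,
g_{1-\gamma}\bigl(\bs y - \bs x - \gamma(\bs z - \bs x)\bigr).
\end{equation}

Put $s = 1/\lambda$. For each $i$ consider the change of variables
$$
\bs\zeta = \bs z - (1-s)\bs f(i,\bs z).
$$
Here $\zeta_{t}$ is $z_{t}$ shifted by a function of
$z_{1},\ldots,z_{t-1}$. Hence the map is a Borel bijection of
$\RR^{n}$, whose inverse is found coordinate by coordinate. By
Fubini's theorem it preserves Lebesgue measure. Let
$\bs x_{i}(\bs\zeta)$ denote $\bs f(i,\bs z)$ expressed through
$\bs\zeta$. Then $\|\bs x_{i}(\bs\zeta)\|^{2} \leq nA$, and the $t$-th
coordinate of $\bs x_{i}(\bs\zeta)$ depends only on
$\zeta_{1},\ldots,\zeta_{t-1}$. In the new variables \eqref{dens}
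becomes
$$
g_{1/\gamma}\bigl(\bs\zeta - s\bs x_{i}(\bs\zeta)\bigr)\,
g_{1-\gamma}\bigl(\bs y - \bs m_{i}(\bs\zeta)\bigr), \qquad
\bs m_{i}(\bs\zeta) = \frac{b}{\lambda}\,\bs x_{i}(\bs\zeta) +
\gamma\bs\zeta,
$$
where we used $1 - \gamma s = b/\lambda$.

Let $q_{i}(\bs\zeta)$ be the probability that the decoder does not
output $\theta_{i}$ when $\bs y$ has the distribution
${\cal N}(\bs m_{i}(\bs\zeta),(1-\gamma)I)$. From now on let
$\bs\zeta$ be a single random vector with density $g_{1/\gamma}$, the
same for all $i$. Then
\begin{equation}\label{tilt}
P(e|\theta_{i}) = \EE\left[\Lambda_{i}\,q_{i}(\bs\zeta)\right],
\qquad
\Lambda_{i} = \exp\left\{\gamma s\bigl(\bs\zeta,
\bs x_{i}(\bs\zeta)\bigr) -
\frac{\gamma s^{2}}{2}\|\bs x_{i}(\bs\zeta)\|^{2}\right\}.
\end{equation}

We first bound $\Lambda_{i}$. The inner product
$(\bs\zeta,\bs x_{i}(\bs\zeta))$ is a sum of martingale differences,
so
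$$
\EE\bigl(\bs\zeta,\bs x_{i}(\bs\zeta)\bigr)^{2} =
\frac{1}{\gamma}\,\EE\|\bs x_{i}(\bs\zeta)\|^{2} \leq
\frac{nA}{\gamma}.
$$
By Chebyshev's inequality, its absolute value exceeds
$\sqrt{2MnA/\gamma}$ with probability at most $1/(2M)$. Hence, with
probability at least $1/2$,
\begin{equation}\label{Lam}
\min_{i}\Lambda_{i} \geq
\exp\left\{-\frac{\gamma nA}{2\lambda^{2}} -
\frac{\sqrt{2M\gamma nA}}{\lambda}\right\}.
\end{equation}

Next we bound $\sum_{i}q_{i}(\bs\zeta)$. For every $\bs\zeta$,
$$
\sum_{i<j}\|\bs x_{i}(\bs\zeta) - \bs x_{j}(\bs\zeta)\|^{2} \leq
M\sum_{i}\|\bs x_{i}(\bs\zeta)\|^{2} \leq M^{2}nA.
$$
So there is a pair $i \neq j$, depending on $\bs\zeta$, with
$\|\bs x_{i}(\bs\zeta) - \bs x_{j}(\bs\zeta)\|^{2} \leq 2MnA/(M-1)$.
For that pair
$$
\frac{\|\bs m_{i}(\bs\zeta) - \bs m_{j}(\bs\zeta)\|^{2}}{4(1-\gamma)}
\leq \frac{b^{2}}{\lambda^{2}}\cdot\frac{MnA}{2(1-\gamma)(M-1)} =
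\frac{bnA}{\lambda^{2}}.
$$
For any test between ${\cal N}(\bs m,vI)$ and ${\cal N}(\bs m',vI)$,
the sum of the two error probabilities is at least
$2Q(\|\bs m - \bs m'\|/(2\sqrt{v}))$. Therefore
\begin{equation}\label{qsum}
\sum_{i=1}^{M}q_{i}(\bs\zeta) \geq
2Q\left(\frac{\sqrt{bnA}}{\lambda}\right)
\quad \mbox{for every } \bs\zeta.
\end{equation}
Sum \eqref{tilt} over $i$, restrict the expectation to the event
\eqref{Lam}, and apply \eqref{qsum}. This gives \eqref{lower}.
\qquad $\Box$

\medskip

P r o o f \ o f \ T h e o r e m s \,1 \,a n d \,2. We prove the
formulas in the form \eqref{short}. The upper bounds on the exponents
are proved for the average error probability and the lower bounds for
the maximal one, so the theorems hold for both criteria.

{\sl Upper bounds}. Let $M$ be fixed. We have
$\ln Q(u) = -u^{2}/2 + O(\ln u)$ as $u \to \infty$, and
$\gamma + b = \lambda$. Hence Proposition 2 gives, uniformly over all
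codes,
\begin{equation}\label{conv}
-\ln\left[\frac{1}{M}\sum_{i=1}^{M}P(e|\theta_{i})\right] \leq
\frac{nA}{2\lambda(1/(M-1))} + O(\sqrt{n}).
\end{equation}
This is the upper bound in Theorem 2.

Now let $M = M_{n} \to \infty$, and fix $M_{0} \geq 2$. In a code with
$M_{n} \geq M_{0}$ messages, keep the $M_{0}$ messages with the
smallest error probabilities. Reassign all other decisions of the
decoder to one of the kept messages. The average error probability
does not increase. By \eqref{conv}, the upper limit of the exponent is
at most $A/[2\lambda(1/(M_{0}-1))]$. Letting $M_{0} \to \infty$ gives
the bound $A/[2\lambda(0)]$. This argument places no restriction on
the growth of $M_{n}$.

{\sl Lower bounds}. For $M = 2$, two opposite codewords give
$\Pe = Q(\sqrt{nA})$, and the exponent is $A/2 = A/[2\lambda(1)]$.
Otherwise we use the method of \S\,2: case S for fixed $M \geq 3$, and
case O for $M_{n} \to \infty$ with $\ln M_{n} = o(n)$. Fix
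$K,L,\delta$ and, in case O, also $\varepsilon$. In both cases
$N = KLd = o(n)$, so $N \leq n$ for large $n$. By \eqref{defWT} and
\eqref{upper},
\begin{equation}\label{liminf}
\liminf_{n \to \infty}\frac{1}{n}\ln\frac{1}{\Pe} \geq
\frac{(1-\delta)AL}{2(L+1)}\left(\frac{1}{\lambda(\rho)} -
\varepsilon - \frac{1}{\gamma K}\right).
\end{equation}
As $K,L \to \infty$ and $\delta,\varepsilon \to 0$, the right-hand
side tends to $A/[2\lambda(\rho)]$. Here $\rho = 0$ in case O and
$\rho = 1/(M-1)$ in case S. These values coincide with the upper
bounds, and both theorems are proved. \qquad $\Box$

\medskip

P r o o f \ o f \ t h e \ C o r o l l a r y. Let
$M_{n} = \lceil e^{Rn}\rceil$. The upper bound $A/[2\lambda(0)]$ just
proved applies for every $R > 0$. For the lower bound, fix
$K,L,\delta,\varepsilon$ and use case O. Then
$N/n \to 4KLR/\varepsilon^{2}$, which is less than $1$ for small $R$.
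By \eqref{upper}, the inequality \eqref{liminf} remains true after
$4KLR\varepsilon^{-2}\ln(1/\delta)$ is subtracted from its right-hand
side. Let first $R \downarrow 0$, and then $K,L \to \infty$ and
$\delta,\varepsilon \to 0$. \qquad $\Box$

\begin{thebibliography}{99}

\bibitem{BY14}
M. V. Burnashev and H. Yamamoto, On using feedback in a Gaussian
channel, {\it Problems of Information Transmission}, vol. 50, no. 3,
2014; arXiv:1501.04887.

\bibitem{Sh}
C. E. Shannon, Probability of error for optimal codes in a Gaussian
channel, {\it Bell System Technical Journal}, vol. 38, no. 3, 1959.

\bibitem{Pin}
M. S. Pinsker, The probability of error in block transmission in a
memoryless Gaussian channel with feedback, {\it Problems of
Information Transmission}, vol. 4, no. 4, 1968.

\bibitem{SWWZ}
L. A. Shepp, J. K. Wolf, A. D. Wyner and J. Ziv, Binary communication
over the Gaussian channel using feedback with a peak energy
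constraint, {\it IEEE Trans. Inform. Theory}, vol. 15, no. 4, 1969.

\bibitem{BY08}
M. V. Burnashev and H. Yamamoto, On zero-rate error exponent for BSC
with noisy feedback, {\it Problems of Information Transmission},
vol. 44, no. 3, 2008; arXiv:0808.2092.

\bibitem{BY12}
M. V. Burnashev and H. Yamamoto, On reliability function of Gaussian
channel with noisy feedback: zero transmission rate, {\it Problems of
Information Transmission}, vol. 48, no. 3, 2012; arXiv:1208.2786.

\bibitem{XK}
Y. Xiang and Y.-H. Kim, Gaussian channel with noisy feedback and peak
energy constraint, {\it IEEE Trans. Inform. Theory}, vol. 59, no. 8,
2013; arXiv:1108.3571.

\bibitem{PD}
K. Palacio-Baus and N. Devroye, Achievable error exponents of one-way
and two-way AWGN channels, arXiv:1901.06441, 2019.

\bibitem{KLW}
Y.-H. Kim, A. Lapidoth and T. Weissman, The Gaussian channel with
noisy feedback, {\it Proc. IEEE Int. Symp. on Information Theory},
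Nice, 2007.

\bibitem{SK}
J. P. M. Schalkwijk and T. Kailath, A coding scheme for additive noise
channels with feedback, I: No bandwidth constraint, {\it IEEE Trans.
Inform. Theory}, vol. 12, no. 2, 1966.

\bibitem{CL}
Z. Chance and D. J. Love, Concatenated coding for the AWGN channel
with noisy feedback, {\it IEEE Trans. Inform. Theory}, vol. 57,
no. 10, 2011; arXiv:0909.0105.

\end{thebibliography}

\end{document}
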